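# The optimal dimension bound for Dirac operators with data of Wigner–von Neumann type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study half-line Dirac operators whose data is an infinite sum of Wigner–von Neumann terms, with coefficients in $\ell^\alpha$ and envelopes bounded in $BV\cap L^p$. Gwaltney proved that the energies with an unbounded solution have Hausdorff dimension at most $(p-2)\alpha$. We prove that the largest possible dimension is exactly $\min\{1,\,2\alpha(p-1)/(4+\alpha(p-3))\}$. For envelopes that are $O(x^{-\sigma})$ with $\sigma\le 1/4$, we also find the largest dimension. In that class the absolutely continuous spectrum is preserved if $\alpha<4\sigma$ and can be empty if $\alpha>4\sigma$.

## 1. Introduction

Consider
$$\Lambda_\varphi=\begin{pmatrix}i&0\\0&-i\end{pmatrix}\frac{d}{dx}+\begin{pmatrix}0&\varphi\\ \bar\varphi&0\end{pmatrix}$$
on $L^2([0,\infty),\mathbb C^2)$, with a self-adjoint boundary condition at $0$. Let $0<\alpha\le1$ and
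$$\varphi(x)=\sum_j c_je^{-i\phi_jx}\gamma_j(x),\qquad \phi_j\in\mathbb R,\quad \sum_j|c_j|^\alpha<\infty,\quad \sup_j\operatorname{Var}\gamma_j<\infty .$$
We write

- $\varphi\in\mathcal W(p,\alpha)$ if also $\sup_j\|\gamma_j\|_{L^p}<\infty$;
- $\varphi\in\mathcal P(\sigma,\alpha)$ if also $\sup_{j,x}(1+x)^\sigma|\gamma_j(x)|<\infty$.

In both cases $\varphi$ is bounded. If $\sigma p>1$, then $\mathcal P(\sigma,\alpha)\subset\mathcal W(p,\alpha)$.

Let $S(\varphi)$ be the Borel set of $E\in\mathbb R$ for which $\Lambda_\varphi U=EU$ has an unbounded solution. By subordinacy theory ([GP], [B], [G, Lemma 2.1]), $S(\varphi)$ supports the singular part of the spectral measure. If $S(\varphi)$ is Lebesgue null, then $\mathbb R$ is an essential support of the absolutely continuous (a.c.) part.

### Previous results

Gwaltney [G, Theorem 1.5] proved that for odd $p\ge3$, $\alpha<1/(p-2)$ and $\varphi\in\mathcal W(p,\alpha)$,
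$$\dim_H S(\varphi)\le(p-2)\alpha. \tag{1.1}$$
In particular, the a.c. spectrum is preserved for $\alpha<1/(p-2)$.

The method is due to Lukić [L], who obtained the bound $(p-1)\alpha$ for Schrödinger operators and $(p-2)\alpha$ for orthogonal polynomials on the unit circle. See [LO] for periodic backgrounds. In the Schrödinger setting, Lukić conjectured that the dependence of the dimension on $p$ is a real phenomenon.

I know of no improvement of (1.1) and no lower bounds for this problem. Dimension estimates for general decaying coefficients, such as [R] and [DGO], require square integrability and do not cover these classes.

### New results

Put
$$D=\frac{2\alpha(p-1)}{4+\alpha(p-3)},\qquad D_*=\frac{2\alpha(1-\sigma)}{4\sigma+\alpha(1-2\sigma)} .$$

**Theorem A.** *For every real $p\ge3$ and $0<\alpha\le1$,*
$$\max_{\varphi\in\mathcal W(p,\alpha)}\dim_HS(\varphi)=\min\{1,D\}.$$

**Theorem B.** *For $0<\sigma\le1/4$ and $0<\alpha\le1$,*
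$$\max_{\varphi\in\mathcal P(\sigma,\alpha)}\dim_HS(\varphi)=\min\{1,D_*\}.$$

**Theorem C.** *Let $p,\sigma,\alpha$ be as above.*

1. *Suppose $\varphi\in\mathcal W(p,\alpha)$ with $\alpha<4/(p+1)$, or $\varphi\in\mathcal P(\sigma,\alpha)$ with $\alpha<4\sigma$. Then $\mathbb R$ is an essential support of the a.c. spectrum. The singular part is supported on a set of dimension at most $D$ or $D_*$, respectively.*
2. *If $\alpha>4\sigma$, there is $\varphi\in\mathcal P(\sigma,\alpha)$ for which the a.c. spectrum is empty for every boundary condition. Hence $\mathcal W(p,\alpha)$ contains such data whenever $\alpha>4/p$.*

For every $p>3$ we have $D<\frac{p-1}{2}\alpha<(p-2)\alpha$. For example, at $p=5$ the bound $3\alpha$ becomes $4\alpha/(2+\alpha)$, and the range $\alpha<1/3$ becomes $\alpha<2/3$. At $p=3$, Theorem A shows that (1.1) is attained. Since $D$ increases strictly with $p$, Theorem A also proves the Dirac analogue of Lukić's conjecture.

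Optimality in Theorems A and B refers to the set $S(\varphi)$, as in (1.1). We do not decide whether the a.c. spectrum is always preserved in $\mathcal W(p,\alpha)$ for $4/(p+1)\le\alpha\le4/p$, or in $\mathcal P(\sigma,4\sigma)$.

### Method

Data of size $\varepsilon$ shifts the local wave number by about $\varepsilon^2$. For the upper bounds we therefore cut off small divisors at $\varepsilon^2$, sum the resulting expansion to all orders, and estimate the resonant remainder as an oscillatory integral. For the lower bounds, one slowly modulated term sweeps many weak resonances across energy windows of length about $\varepsilon^2$.

Several tools have known origins. Lemma 1 is a Harris–Lutz type transformation [HL], and Lemma 2 is a form of the Christ–Kiselev dyadic argument [CK]. The tree recursion is a truncated version of the one in [L] and [G]. The adaptive partition in Section 3 follows an idea of Birman and Solomyak [BS]. Section 6 uses ideas from [KLS] and [LS].

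## 2. Two lemmas on $2\times2$ systems

For $\theta\in\mathbb R$ and $r\in\mathbb C$ write
$$[\theta,r]=\begin{pmatrix}i\theta&r\\ \bar r&-i\theta\end{pmatrix},\qquad \Delta(\theta)=\operatorname{diag}(e^{i\theta},e^{-i\theta}).$$
Set $\eta=2E$, $V=i\varphi$ and $U=\Delta(-\eta x/2)Y$. The eigenvalue equation becomes
$$Y'=[0,e^{i\eta x}V]\,Y. \tag{2.1}$$
From now on we work with $V$ and $\eta$, and $S$ denotes the corresponding set of $\eta$.

For a system $Y'=AY$ with $A=[\theta,r]$, let $M_J$ be the propagator across an interval $J$. It has the form
$$\begin{pmatrix}\mathsf a&\mathsf b\\ \bar{\mathsf b}&\bar{\mathsf a}\end{pmatrix},\qquad |\mathsf a|^2-|\mathsf b|^2=1, \tag{2.2}$$
so $\|M_J^{-1}\|=\|M_J\|\ge1$. If $I$ has left endpoint $x_0$, put
$$\Gamma_I(A)=\min\Big\{1,\ \sup_{x\in I}\log\|M_{[x_0,x]}\|\Big\}.$$
Variation of constants gives
$$\Gamma_I(A+A_1)\le\Gamma_I(A)+e^2\int_I\|A_1\|. \tag{2.3}$$
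It also shows that an $L^1$ change of $V$ does not change $S$.

**Lemma 1.** *Let $u$ and $\Theta$ be absolutely continuous, with $|u|\le1/2$ and $\Theta$ real. Put*
$$z=e^{i\eta x}u,\qquad P=(1-|z|^2)^{-1/2}\begin{pmatrix}1&z\\ \bar z&1\end{pmatrix},\qquad \mathcal R=V-\bar Vu^2-i\eta u-u'.$$
*Then $\log\|P^{\pm1}\|\le2|u|$, and the substitution $Y=P\Delta(\Theta)W$ turns (2.1) into*
$$W'=\left[\operatorname{Im}(V\bar u)+\frac{\operatorname{Im}(\bar u\mathcal R)}{1-|u|^2}-\Theta',\ \ \frac{e^{i(\eta x-2\Theta)}\mathcal R}{1-|u|^2}\right]W .$$

*Proof.* The Hermitian matrix $P$ has eigenvalues $((1+|z|)/(1-|z|))^{\pm1/2}$. With $q=e^{i\eta x}V$, multiplication gives
$$P^{-1}[0,q]P-P^{-1}P'=(1-|z|^2)^{-1}\big[\operatorname{Im}(\bar z(2q-z')),\ q-\bar qz^2-z'\big].$$
Insert $z'=q-\bar qz^2-e^{i\eta x}\mathcal R$, and then apply the diagonal substitution. ∎

**Lemma 2.** *Let $\mathcal J_k$ be the partition of $I$ into $2^k$ equal intervals, and write $A_J=\int_JA$. Suppose $f\ge0$ satisfies*
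$$\sum_{J\in\mathcal J_k}\|A_J\|^2\le f^2\quad(0\le k<n),\qquad \sum_{J\in\mathcal J_n}\Big(\int_J\|A\|\Big)^2\le f^2 .$$
*Then $\Gamma_I(A)\le3(n+1)f$. If $(n+1)f\le1/2$, then also $\|M_I-1-A_I\|\le(2n+1)f^2$.*

*Proof.* We may assume $(n+1)f\le1/2$. Put
$$e_k=\sum_{J\in\mathcal J_k}\|M_J-1-A_J\|,\qquad s_k=\Big(\sum_{J\in\mathcal J_k}\|M_J-1\|^2\Big)^{1/2}.$$
Then $s_k\le f+e_k$, and the Picard series gives $e_n\le f^2$. If $J_-,J_+$ are the halves of $J$, then
$$M_J-1=(M_{J_+}-1)+(M_{J_-}-1)+(M_{J_+}-1)(M_{J_-}-1).$$
Thus $e_{k-1}\le e_k+s_k^2/2$. Downward induction yields $e_k\le(2(n-k)+1)f^2\le f$ and $s_k\le2f$.

An initial segment of $I$ consists of at most one interval from each $\mathcal J_k$, together with part of an interval from $\mathcal J_n$. Hence $\Gamma_I(A)\le2(n+1)f+f$. ∎

## 3. The upper bounds

Let $\nu$ be a compactly supported probability measure with $\nu(J)\le C|J|^\beta$ for all intervals $J$, where $0<\beta\le1$. For holomorphic $F$, write $F^*(\eta)=\overline{F(\bar\eta)}$.

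### 3.1. An oscillatory estimate and a counting inequality

**Lemma 3.** *Let $I=[x_0,x_0+\ell]$ with $\ell=2^n$, $n\ge1$. Let $w\ge1/\ell$ and $\zeta\in\mathbb R$. Let $\theta$ and $r$ be continuous on $I\times\{\eta\in\mathbb C:|\eta-\zeta|<4w\}$ and holomorphic in $\eta$. Assume that $\theta$ is real for real $\eta$, that $|\theta|\le w/4$, and that $|r|\le b$. Put $\Phi=\eta(x-x_0)-2\int_{x_0}^x\theta$. Then*
$$\int_{[\zeta-w,\zeta+w]}\Gamma_I([0,e^{i\Phi}r])\,d\nu(\eta)\le Cn^2w^{\beta/2}\ell^{1-\beta/2}\,b .$$

*Proof.* Write $t=\eta-\zeta$. For a subinterval $J\subset I$, put $F_J=\int_Je^{i\Phi}r\,dx$. Consider
$$k(x,y)=\int_{-2w}^{2w}\Big(4-\frac{t^2}{w^2}\Big)e^{i(\Phi(x)-\Phi(y))}r(x)r^*(y)\,dt .$$
Cauchy's estimate gives $|2\partial_\eta\theta|\le1/4$ for $|t|\le2w$. So for $x\ge y$ and $t$ in the upper half of this disc,
$$\operatorname{Im}(\Phi(x)-\Phi(y))\ge\tfrac12(x-y)\operatorname{Im}t .$$
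Move the contour to $t=2we^{is}$, $0\le s\le\pi$, where the weight has modulus $8\sin s$. For $x<y$ use the lower semicircle. This gives
$$|k(x,y)|\le Cb^2w\int_0^\pi e^{-w|x-y|\sin s}\sin s\,ds\le\frac{Cb^2w}{(1+w|x-y|)^2}.$$
Integrating over $J\times J$, we get $\int_{-w}^w|F_J|^2dt\le Cb^2|J|$.

The derivative $\partial_\eta F_J$ has the same form, with amplitude $\partial_\eta r+ir\partial_\eta\Phi$. This amplitude is at most $3b\ell$ in modulus for $|t|\le2w$. Hence $\int_{-w}^w|\partial_\eta F_J|^2dt\le Cb^2\ell^2|J|$.

Divide $[-w,w]$ into intervals of length between $1/\ell$ and $2/\ell$. On each of them,
$$\sup|F_J|^2\le C\Big(\ell\int|F_J|^2+\ell^{-1}\int|\partial_\eta F_J|^2\Big).$$
Therefore $\int_{|t|\le w}|F_J|^2d\nu\le Cb^2\ell^{1-\beta}|J|$.

Apply Lemma 2 with $f^2=b^2\ell+\sum_{k<n}\sum_{J\in\mathcal J_k}|F_J|^2$. We have $\int_{|t|\le w}f^2d\nu\le Cnb^2\ell^{2-\beta}$, and Cauchy–Schwarz finishes the proof. ∎

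**Lemma 4.** *Let $0<w\le1$, let $d(s,t)=\min\{1,w+|s-t|\}$, and let $Z\subset\mathbb R$ be finite and nonempty. Suppose $u_j,v_j\ge0$ and $\sum_ju_jd(\phi_j,\zeta)^{-\alpha}\le B$ for all $\zeta\in Z$. Then for $m\ge0$,*
$$\sum_{j_0,\dots,j_m}v_{j_0}u_{j_1}\cdots u_{j_m}\max_{\zeta\in Z}\prod_{i=0}^md(\phi_{j_i},\zeta)^{-\alpha}\le(m+1)(3B)^mw^{-\alpha}\sum_jv_j .$$

*Proof.* Choose $\zeta_j\in Z$ nearest to $\phi_j$. Put $\Xi(j,k)=3d(\phi_k,\zeta_j)^{-\alpha}$, so that $\sum_k\Xi(j,k)u_k\le3B$. For any $\zeta\in Z$, the triangle inequality for $d$ gives $d(\phi_k,\zeta_j)\le d(\phi_k,\zeta)+2d(\phi_j,\zeta)$. Hence
$$\max\{d(\phi_j,\zeta),d(\phi_k,\zeta)\}^{-\alpha}\le\Xi(j,k).$$
Given the indices and $\zeta$, let $s$ minimize $d(\phi_{j_s},\zeta)$. The product in the lemma is at most
$$w^{-\alpha}\prod_{i\ge1}\Xi(j_0,j_i)\quad\text{if }s=0,\qquad w^{-\alpha}\,\Xi(j_0,j_s)\prod_{i\ne0,s}\Xi(j_s,j_i)\quad\text{if }s\ne0 .$$
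Bound the maximum by the sum of these $m+1$ expressions. In each, sum first over the $j_i$ with $i\ne0,s$, then over $j_s$ if $s\ne0$, and last over $j_0$. ∎

### 3.2. Proof of the upper bounds in Theorems A and B

We treat two cases together.

- **Case W:** $V\in\mathcal W(p,\alpha)$ and $D<\beta\le1$. Put $\varepsilon_n=2^{-n/(p-1)}$.
- **Case P:** $V\in\mathcal P(\sigma,\alpha)$ and $D_*<\beta\le1$. Put $\varepsilon_n=2^{-n\sigma}$.

Since $p\ge3$ and $\sigma\le1/4$, both $D$ and $D_*$ are at least $\alpha$. So $\beta>\alpha$. By Frostman's lemma [M, Theorem 8.8], every Borel set of dimension greater than $\beta$ carries a measure $\nu$ as above. It therefore suffices to prove $\nu(S)=0$.

**Step 1: reductions and weights.** Replace $\gamma_j(x)$ by $\int_x^{x+1}\gamma_j$. This preserves the hypotheses and changes $V$ by an $L^1$ function. Thus we may assume that the $\gamma_j$ are absolutely continuous, with $\sup_j\|\gamma_j'\|_1<\infty$. We may also assume that $V\not\equiv0$, that $c_j>0$, and that the numbers $a_j=c_j^\alpha$ sum to $1$.

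Put $a_{j,\infty}(\eta)=a_j\min\{1,|\eta-\phi_j|\}^{-\alpha}$. Since $\beta>\alpha$, we have $\int\sum_ja_{j,\infty}\,d\nu<\infty$. So it suffices to fix $H\ge1$ and prove that all solutions are bounded for $\nu$-a.e. $\eta$ in
$$G=\Big\{\eta\in\operatorname{supp}\nu:\ \sum_ja_{j,\infty}(\eta)\le H\Big\}.$$

Let $K\ge1$ be a large constant. Constants $C$ may depend on the data, $\nu$ and $H$, but not on $K$. Put
$$w_n=K\varepsilon_n^2,\qquad a_{j,n}(\eta)=a_j\min\{1,\,w_n+|\eta-\phi_j|\}^{-\alpha}.$$
Then
$$a_j\le a_{j,n}\le a_{j,n+1}\le\min\{2a_{j,n},a_{j,\infty}\},\qquad a_{j,n}(\zeta)\le2a_{j,n}(\eta)\ \text{ if }|\eta-\zeta|\le w_n. \tag{3.1}$$
Let $\mathcal N_n$ be a maximal $w_n$-separated subset of $G$.

**Step 2: an energy-dependent partition.** For each $\eta\in G$ we construct a partition $\mathcal B(\eta)$ of $[0,\infty)$ into dyadic intervals.

For a dyadic interval $I$ of length $2^n$, write $\varepsilon_I=\varepsilon_n$ and $g_j(I)=\sup_I|\gamma_j|$, and let $\hat I$ be its parent. Let $Z_I$ be the set of $\zeta\in\mathcal N_n$ that lie within $w_n$ of some $\eta\in G$ with $I\in\mathcal B(\eta)$. The partitions will satisfy
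$$\sum_{I\in\mathcal B(\eta)}\varepsilon_I<\infty, \tag{3.2}$$
$$\sum_ja_{j,n}(\zeta)g_j(I)\le C\varepsilon_n\qquad(|I|=2^n,\ \zeta\in Z_I). \tag{3.3}$$

In Case P, take $[0,1)$ and the intervals $[2^n,2^{n+1})$, $n\ge0$. Both properties are immediate.

In Case W, put $\rho_j(I)=\int_I(|\gamma_j'|+|\gamma_j|^p)$. Call a dyadic interval $I$ of length $2^n$, $n\in\mathbb Z$, *bad* if
$$\sum_ja_{j,n}(\eta)\rho_j(I)>\varepsilon_n .$$
The parent of a bad interval is bad. No sufficiently short interval is bad, while $[0,2^n)$ is bad for large $n$. So the maximal non-bad intervals form a partition, which we take as $\mathcal B(\eta)$.

Each member of $\mathcal B(\eta)$ has a bad parent, and each bad interval contains a minimal bad interval. The minimal bad intervals are disjoint, and $\varepsilon_I$ decreases geometrically along ancestors. Hence
$$\sum_{I\in\mathcal B(\eta)}\varepsilon_I\le C\sum_{I\text{ bad}}\varepsilon_I\le C\sum_{I\text{ minimal bad}}\varepsilon_I\le C\sum_ja_{j,\infty}(\eta)\rho_j([0,\infty))<\infty .$$
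This is (3.2).

Next, $g_j(I)\le\rho_j(I)+(\rho_j(I)/|I|)^{1/p}$. For $I\in\mathcal B(\eta)$, Hölder's inequality and the identity $2^{-n}\varepsilon_n=\varepsilon_n^p$ give $\sum_ja_{j,n}(\eta)g_j(I)\le(1+H)\varepsilon_n$. With (3.1) this proves (3.3).

Finally, since $\hat I$ is bad, (3.1) also gives in Case W
$$\sum_ja_{j,n}(\zeta)\rho_j(\hat I)\ge\varepsilon_n/8\qquad(\zeta\in Z_I). \tag{3.4}$$

From now on $n\ge n_0(K)$ is large, and we write $\ell=2^n$, $\varepsilon=\varepsilon_n$, $w=w_n$. In particular $1/\ell\le w\le1$.

**Step 3: counting resonances.** Define labelled trees recursively. The set $\mathcal T_0$ consists of the indices $j$, regarded as leaves. For $m\ge1$, the set $\mathcal T_m$ consists of the triples $\tau=(j,\tau_1,\tau_2)$ with $\tau_i\in\mathcal T_{m_i}$ and $m_1+m_2=m-1$. For such a triple put
$$\phi_\tau=\phi_{\tau_1}+\phi_{\tau_2}-\phi_j .$$
A tree in $\mathcal T_m$ has $m+1$ labelled leaves, $m$ labelled internal nodes, and one of at most $4^m$ shapes. Put
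$$a_\tau(\zeta)=\prod_{\text{leaves}}a_{j,n}(\zeta)\prod_{\text{internal nodes}}a_j .$$
Let $c_\tau$ and $g_\tau(I)$ be the products of $c_j$ and of $g_j(I)$ over all $2m+1$ labels.

Call $\tau$ *resonant at* $\zeta$ if $|\phi_\tau-\zeta|\le10w$. Let $\mathcal T_m(\zeta)$ be the set of such trees in $\mathcal T_m$. A tree is resonant at no more than 21 points of $\mathcal N_n$, so a sum over these points is at most 21 times a maximum. Lemma 4 applied to the leaves, with $u_j=v_j=a_j$ and $B=H$, gives
$$\sum_{\zeta\in\mathcal N_n}\sum_{\tau\in\mathcal T_m(\zeta)}a_\tau(\zeta)\le C_1^{m+1}w^{-\alpha}, \tag{3.5}$$
where $C_1$ depends only on $H$.

Put $\kappa=1$ in Case W and $\kappa=\varepsilon$ in Case P. We claim that
$$\sum_{|I|=\ell}\ \sum_{\zeta\in Z_I}\ \sum_{\tau\in\mathcal T_m(\zeta)}a_\tau(\zeta)g_\tau(I)\le C^{m+1}w^{-\alpha}\varepsilon^{2m}\kappa . \tag{3.6}$$

In Case P only one $I$ contributes, and $g_j(I)\le C\varepsilon$. So (3.6) follows from (3.5).

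In Case W, fix $I$ and multiply each term by $8\varepsilon^{-1}\sum_{j_0}a_{j_0,n}(\zeta)\rho_{j_0}(\hat I)$. This factor is at least $1$ by (3.4). Apply Lemma 4 to the index $j_0$ and the $m+1$ leaves, with
$$Z=Z_I,\qquad u_j=a_jg_j(I),\qquad v_j=a_j\rho_j(\hat I).$$
By (3.3) we can take $B=C\varepsilon$, and each internal node contributes at most $C\varepsilon$. The result is at most $C^{m+1}w^{-\alpha}\varepsilon^{2m}\sum_ja_j\rho_j(\hat I)$. Summing over $I$ proves (3.6).

Call $\zeta\in\mathcal N_n$ *light* if
$$a_\tau(\zeta)\le(2C_1)^{m+1}n^2w^{\beta-\alpha}\qquad\text{for all }m\text{ and all }\tau\in\mathcal T_m(\zeta). \tag{3.7}$$
By (3.5), at most $n^{-2}w^{-\beta}$ points are not light. Their $w$-neighbourhoods have total $\nu$-measure $O(n^{-2})$. By Borel–Cantelli, for $\nu$-a.e. $\eta$ and all large $n$, every point of $\mathcal N_n$ within $w_n$ of $\eta$ is light.

**Step 4: removing the nonresonant terms.** Fix $I$ of length $\ell$ and $\zeta\in Z_I$. Let $\eta$ be complex with $|\eta-\zeta|<4w$.

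For leaves put $f_j=c_j\gamma_j$ and $k_j=1$. For $\tau=(j,\tau_1,\tau_2)$ put $f_\tau=-\bar f_jf_{\tau_1}f_{\tau_2}$ and $k_\tau=h_{\tau_1}h_{\tau_2}$. Here, for every tree,
$$h_\tau=\begin{cases}0,&\tau\text{ resonant at }\zeta,\\ k_\tau/\big(i(\eta-\phi_\tau)\big),&\text{otherwise.}\end{cases}$$
For a nonresonant tree, $|\eta-\phi_\tau|\ge\frac12(w+|\zeta-\phi_\tau|)\ge w$. Use the first bound at leaves and the second at internal nodes. For $\tau\in\mathcal T_m$ this gives
$$c_\tau|h_\tau|\le2^{m+1}w^{-m}a_\tau(\zeta)^{1/\alpha},$$
and for $\tau\in\mathcal T_m(\zeta)$ it gives
$$c_\tau|k_\tau|\le11\cdot2^mw^{1-m}a_\tau(\zeta)^{1/\alpha}.$$
When $m=0$, the last inequality follows from $w+|\zeta-\phi_j|\le11w$.

Define on $I$
$$u=\sum_\tau h_\tau f_\tau e^{-i\phi_\tau x},\qquad R=\sum_{\tau\text{ resonant}}k_\tau f_\tau e^{-i\phi_\tau x},\qquad \mathcal E=\sum_\tau h_\tau f_\tau'e^{-i\phi_\tau x}.$$
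Since $a_\tau\le H^{m+1}$, we have $a_\tau^{1/\alpha}\le C^{m+1}a_\tau$. By (3.3), $\sum_{\mathcal T_m}a_\tau g_\tau\le C^{m+1}\varepsilon^{2m+1}$. The three series are therefore dominated by geometric series with ratio $C\varepsilon^2/w=C/K$; for $\mathcal E$ we also use the product rule. For large $K$ we obtain
$$|u|\le C\varepsilon,\qquad |\mathcal E|\le C\sum_ja_{j,n}(\zeta)|\gamma_j'|,$$
$$|R|\le b(I,\zeta):=11\sum_m2^mw^{1-m}\sum_{\tau\in\mathcal T_m(\zeta)}a_\tau(\zeta)^{1/\alpha}g_\tau(I)\le C\varepsilon .$$
Also $|V|\le C\varepsilon$ on $I$, because $c_j\le a_j$.

Multiplying absolutely convergent series gives $V-\bar Vu^2=\sum_\tau k_\tau f_\tau e^{-i\phi_\tau x}$. Termwise differentiation of $u$ then gives
$$V-\bar Vu^2-i\eta u-u'=R-\mathcal E .$$
This is justified because the differentiated series converges in $L^1(I)$.

The function
$$\theta=\frac1{2i}\Big(Vu^*-\bar Vu+\frac{u^*R-uR^*}{1-uu^*}\Big)$$
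is holomorphic in $\eta$ and real for real $\eta$. For large $K$ it satisfies $|\theta|\le C\varepsilon^2\le w/4$.

For real $\eta$, apply Lemma 1 with $\Theta=\eta x_0/2+\int_{x_0}^x\theta$, where $x_0$ is the left endpoint of $I$. The new coefficient matrix is $[0,e^{i\Phi}r]+O(|\mathcal E|)$, with $r=R/(1-uu^*)$ and $\Phi$ as in Lemma 3.

Let $\lambda_{I,\zeta}(\eta)=\Gamma_I([0,e^{i\Phi}r])$ for $|\eta-\zeta|\le w$, and let $\lambda_{I,\zeta}=0$ elsewhere. By (2.3) and (3.1), for $|\eta-\zeta|\le w$,
$$\Gamma_I([0,e^{i\eta x}V])\le C\varepsilon_I+C\sum_ja_{j,\infty}(\eta)\int_I|\gamma_j'|+\lambda_{I,\zeta}(\eta). \tag{3.8}$$
By Lemma 3,
$$\int\lambda_{I,\zeta}\,d\nu\le Cn^2w^{\beta/2}\ell^{1-\beta/2}\,b(I,\zeta). \tag{3.9}$$

**Step 5: summation.** Write $a_\tau^{1/\alpha}=a_\tau^{1/\alpha-1}a_\tau$. Use (3.7) on the first factor and then apply (3.6). For large $K$,
$$\sum_{|I|=\ell}\ \sum_{\zeta\in Z_I\text{ light}}b(I,\zeta)\le\sum_mC^{m+1}w^{1-m}(n^2w^{\beta-\alpha})^{1/\alpha-1}w^{-\alpha}\varepsilon^{2m}\kappa\le Cn^{2/\alpha}w^{\beta(1/\alpha-1)}\kappa .$$
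Now fix $K$. By (3.9),
$$\sum_{|I|=2^n}\ \sum_{\zeta\in Z_I\text{ light}}\int\lambda_{I,\zeta}\,d\nu\le C_K\,n^{2+2/\alpha}\,\kappa\,\varepsilon^{\beta(2/\alpha-1)}\ell^{1-\beta/2}=C_K\,n^{2+2/\alpha}\varepsilon_n^{\,t},$$
where
$$t=\begin{cases}\beta(2/\alpha-1)-(p-1)(1-\beta/2)&\text{in Case W},\\ 1+\beta(2/\alpha-1)-(1-\beta/2)/\sigma&\text{in Case P}.\end{cases}$$
The inequality $t>0$ is exactly $\beta>D$ in Case W and $\beta>D_*$ in Case P. Hence the sum of $\lambda_{I,\zeta}(\eta)$ over all $n\ge n_0$, all $I$ and all light $\zeta\in Z_I$ is finite for $\nu$-a.e. $\eta$.

Take $\eta\in G$ for which this sum is finite and the conclusion of Step 3 holds. By (3.2), only finitely many $I\in\mathcal B(\eta)$ have length below any given bound. So for all but finitely many $I\in\mathcal B(\eta)$, estimate (3.8) holds with a light $\zeta\in Z_I$. It follows that
$$\sum_{I\in\mathcal B(\eta)}\Gamma_I([0,e^{i\eta x}V])<\infty .$$
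Only finitely many terms can equal $1$, so the propagators $M_{[0,x]}$ are bounded. Thus $\nu(S)=0$. ∎

We have $D<1$ exactly when $\alpha<4/(p+1)$, and $D_*<1$ exactly when $\alpha<4\sigma$. So Theorem C(1) follows as well.

## 4. The building block of the examples

Fix $\chi_0,\chi\in C_c^\infty(0,1)$ with values in $[0,1]$, such that

- $\chi_0(y)^2=y$ on $[\frac14,\frac34]$;
- $\operatorname{supp}\chi\subset(\frac14,\frac34)$ and $\chi=1$ on $[\frac13,\frac23]$.

Fix an integer $k\ge1$. Let $\varepsilon$ be small, put $L=\log(1/\varepsilon)$, and let $T$, $h$ and the integer $N$ satisfy
$$L^3\varepsilon^{-2}\le T\le\varepsilon^{-k},\qquad \varepsilon^k\le h\le L^{-4},\qquad 1\le N\le\varepsilon^{-2}/10 . \tag{4.1}$$
Put $\delta=h/\sqrt T$ and $b=\varepsilon\delta$. For $0\le j<N$ put $\phi_j=1+j/N$.

A *cell* is the function $V=v+\psi$ on $[0,T]$, where
$$v=\varepsilon\chi_0(x/T),\qquad \psi=b\,\chi(x/T)\sum_{j=0}^{N-1}e^{-i\phi_jx}.$$
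Its *windows* are the intervals
$$I_j=\phi_j+\varepsilon^2/\phi_j+[0,\varepsilon^2/10]\ \subset\ [\phi_j,\phi_j+1/N].$$

**Lemma 5.** *There is a real function $\Theta_T\in C^1[1,2]$ with $\Theta_T'=O(\varepsilon^2T)$ such that, for $\eta$ in any window, the propagator of (2.1) across the cell is*
$$\Delta(\Theta_T(\eta))\big(1+[0,B(\eta)]+o(h)\big),\qquad |B(\eta)|\asymp h .$$
*The estimates hold as $\varepsilon\to0$, uniformly in $\eta$ and in the parameters (4.1).*

*Proof.* Write $y=x/T$. Define $u_0=0$ and $u_{m+1}=(v-vu_m^2-u_m')/(i\eta)$. Then
$$i\eta(u_{m+1}-u_m)=-\big(v(u_m+u_{m-1})+T^{-1}\partial_y\big)(u_m-u_{m-1}).$$
Since $T^{-1}\le\varepsilon^2$, induction gives $u_{m+1}-u_m=O(\varepsilon^{2m+1})$ in every $C^r$ norm in $(y,\eta)\in[0,1]\times[1,2]$.

Take $u=u_{2k}$. It vanishes at $0$ and $T$. In the same norms,
$$v-vu^2-i\eta u-u'=O(\varepsilon^{4k+1}),\qquad \theta:=\operatorname{Im}(v\bar u)=\frac{\varepsilon^2\chi_0(y)^2}{\eta}+O(\varepsilon^4).$$
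Put $\Theta=\int_0^x\theta$ and $\Theta_T=\Theta(T)$. Then $\Theta_T'=O(\varepsilon^2T)$. By Lemma 1, the propagator of the cell is $\Delta(\Theta_T)$ times the propagator for
$$A=\frac{\big[\,2\operatorname{Im}(\psi\bar u),\ e^{i(\eta x-2\Theta)}(\psi-\bar\psi u^2)\,\big]}{1-|u|^2}+A^{\rm err},\qquad \int_0^T\|A^{\rm err}\|\le C\varepsilon h^2 .$$
Let $\eta\in I_{j_0}$. Split $A=A^{\rm res}+A^{\rm non}+A^{\rm err}$, where
$$A^{\rm res}=\Big[0,\ \frac{b\chi(y)}{1-|u|^2}\,e^{i\varepsilon^2T\Psi(y)}\Big],\qquad \varepsilon^2T\Psi=(\eta-\phi_{j_0})x-2\Theta .$$
We use one-dimensional stationary phase and van der Corput's first and second derivative tests [St, Chapter VIII, §1].

*The resonant term.* On $[\frac14,\frac34]$ we have
$$\Psi'(y)=\varepsilon^{-2}(\eta-\phi_{j_0})-2y/\eta+O(\varepsilon^2)$$
in every $C^r$ norm. So $\Psi''\le-1/2$ there, and the derivatives of $\Psi$ are uniformly bounded. The unique critical point $y_*$ lies within $O(\varepsilon^2)$ of $[\frac12,\frac35]$, so $\chi(y_*)=1$. Since $\varepsilon^2T\to\infty$, stationary phase gives
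$$\int_0^TA^{\rm res}=[0,B],\qquad |B|\asymp bT(\varepsilon^2T)^{-1/2}=h .$$

The second derivative test gives $\|A^{\rm res}_J\|\le Ch$ for every interval $J$. If $J$ is at distance $d>0$ from $Ty_*$, the first derivative test gives $\|A^{\rm res}_J\|\le CbT/(\varepsilon^2d)$. Multiplying this by the trivial bound $Cb|J|$ yields $\|A^{\rm res}_J\|^2\le Ch^2|J|/d$. So for any partition of $[0,T]$ into at most $2T$ equal intervals,
$$\sum_J\|A^{\rm res}_J\|^2\le Ch^2L .$$

*The nonresonant terms.* The entries of $A^{\rm non}$ are sums of oscillating terms. Their amplitudes are supported in $[T/4,3T/4]$ and have supremum and variation $O(b)$. Their phase derivatives are
$$\pm(\eta-\phi_j-2\theta)\quad(j\ne j_0),\qquad \pm(\eta+\phi_j-2\theta),\qquad \pm\phi_j .$$
These are monotone on $[T/4,3T/4]$. The first kind has modulus at least $|j-j_0|/N-5\varepsilon^2\ge|j-j_0|/(2N)$. The other two have modulus at least $1$. Hence for every interval $J$,
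$$\|A^{\rm non}_J\|\le CbNL\le ChL^{-1/2}.$$

Moreover $\|A^{\rm non}\|\le C(b+|\psi|)$. The Dirichlet kernel $|\sum_je^{-ijx/N}|$ has period $2\pi N\le T$ and mean $O(L)$. So $\int_0^T\|A^{\rm non}\|\le CbTL$. For any partition it follows that
$$\sum_J\|A^{\rm non}_J\|^2\le CbNL\cdot bTL\le Ch^2L^2 .$$

*Conclusion.* Take $n=\lceil\log_2T\rceil=O(L)$. The function $\|A^{\rm res}+A^{\rm non}\|$ has integral $O(bN)$ over each $J\in\mathcal J_n$ and integral $O(bTL)$ over $[0,T]$. So all hypotheses of Lemma 2 hold with $f=ChL$, and $(n+1)f\to0$. The propagator for $A$ is therefore
$$1+\int_0^TA+O(h^2L^3)=1+[0,B]+o(h).\qquad∎$$

### Trains of cells

Translating the data by $X$ conjugates its propagator by $\Delta(\eta X/2)$. In the notation (2.2), this multiplies $\mathsf b$ by $e^{i\eta X}$.

A *train* consists of $Q$ consecutive translates of a cell. Put $\Omega(\eta)=\eta T-2\Theta_T(\eta)$, so that $T/2\le\Omega'\le2T$. For $\eta$ in a window, a train on $[0,QT]$ has propagator
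$$M^{(Q)}=\Delta(\eta QT/2)\big(\Delta(-\Omega/2)(1+F)\big)^Q,\qquad F=[0,B]+o(h).$$

**Lemma 6.** *There is $c_0>0$ with the following property. Suppose that $\varepsilon$ is small, that $\eta$ lies in a window, and that*
$$\operatorname{dist}(\Omega(\eta),2\pi\mathbb Z)\le1/Q. \tag{4.2}$$

1. *If $Qh\to0$ as $\varepsilon\to0$, then $|M^{(Q)}_{12}|\ge c_0Qh$.*
2. *If $Qh\to\infty$ as $\varepsilon\to0$, then $\|M^{(Q)}\|\ge e^{c_0Qh}$.*

*Proof.* (1) Up to a diagonal unitary factor, $M^{(Q)}$ is the ordered product of the matrices $1+\Delta(m\Omega/2)F\Delta(-m\Omega/2)$ for $0\le m<Q$. The upper right entry of this product is $F_{12}\sum_me^{im\Omega}+O(Q^2h^2)$. By (4.2), the sum has real part at least $Q\cos1$.

(2) Here $1/Q=o(h)$, so $\Delta(-\Omega/2)(1+F)=\pm(1+[0,B]+o(h))$. The Hermitian matrix $[0,B]$ has eigenvalues $\pm|B|$. So the spectral radius is $1+|B|+o(h)$. ∎

### Assembling cells

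The $T$-periodic extension of a cell is
$$V^{\rm per}=\varepsilon\sum_{m\in\mathbb Z}\hat c_me^{2\pi imx/T},\qquad \hat c_m=\hat\chi_0(2\pi m)+\delta\sum_j\hat\chi(2\pi m+\phi_jT).$$
Since $\hat\chi_0$ and $\hat\chi$ decay rapidly and $\alpha\le1$,
$$\sum_m|\hat c_m|^\alpha\le C(1+N\delta^\alpha).$$

We construct the examples in stages $s=1,2,\dots$. Stage $s$ has its own parameters (4.1), with $k$ independent of $s$ and with
$$N\delta^\alpha\le1. \tag{4.3}$$
It contributes $\xi_sV^{\rm per}$ to $V$. Here $\xi_s$ is a compactly supported step function of modulus $0$ or $1$. It is constant on each $[mT,(m+1)T)$ and supported to the right of all earlier stages.

We regard this contribution as a sum of Wigner–von Neumann terms with coefficients $2^{-s}\hat c_m$ and common envelope
$$\gamma^{(s)}=2^s\varepsilon\xi_s .$$
By (4.3), the coefficients of all stages together lie in $\ell^\alpha$. So only the uniform bounds on $\gamma^{(s)}$ will need checking. At each stage, $\varepsilon$ is chosen as small as necessary, given $s$ and the earlier stages.

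## 5. The lower bounds in Theorems A and B

The classes increase with $\alpha$. The numbers $D$ and $D_*$ increase continuously from $0$ with $\alpha$. After decreasing $\alpha$ if necessary, we may therefore assume that $\beta:=D$ (for Theorem A) or $\beta:=D_*$ (for Theorem B) is at most $1$.

### 5.1. Cantor sets

Let $[1,2]=\mathcal C_0\supset\mathcal C_1\supset\cdots$, where $\mathcal C_i$ consists of $P_i$ disjoint closed intervals of length $l_i\to0$. Suppose each interval of $\mathcal C_{i-1}$ contains $P_i/P_{i-1}$ intervals of $\mathcal C_i$. Suppose their left endpoints are separated by at least a fixed multiple of $l_{i-1}P_{i-1}/P_i$. Then
$$\dim_H\bigcap_i\mathcal C_i\ge\liminf_i\frac{\log P_i}{\log(1/l_i)}. \tag{5.1}$$

To see this, give each interval of $\mathcal C_i$ mass $1/P_i$, and let $t>0$ be less than the right side of (5.1). For large $i$, an interval $J$ with $l_i\le|J|<l_{i-1}$ has mass at most
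$$C\Big(\frac1{P_i}+\frac{|J|}{l_{i-1}P_{i-1}}\Big)\le C\big(l_i^t+|J|\,l_{i-1}^{t-1}\big)\le C|J|^t .$$
The mass distribution principle gives (5.1).

In both constructions we take $N=\lfloor L^{-3}\varepsilon^{-2\beta}\rfloor$, and the parameters will satisfy
$$N\varepsilon^2T=(QT)^{\beta+o(1)}. \tag{5.2}$$
Each stage begins with two refinements of the current set.

**(a)** In each current interval, of length $l$ say, keep $\lfloor lN/2\rfloor$ windows.

**(b)** In each kept window take $\lfloor\varepsilon^2T/200\rfloor$ consecutive pieces of length $20/T$. Within $4\pi/T$ of the left end of each piece there is a point where $\Omega\in2\pi\mathbb Z$. Keep the interval of length $1/(2QT)$ starting at that point.

Both refinements have the required separation, and (4.2) holds on the resulting set. As $\varepsilon\to0$, the ratio in (5.1) tends to $\beta$ after (a). By (5.2), it also tends to $\beta$ after (b). We choose $\varepsilon$ so small that both ratios exceed $\beta-1/s$.

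### 5.2. Theorem A

The equation $\beta=D$ reads $2\beta/\alpha=p-1-\beta(p-3)/2$. Take
$$T=L^3\varepsilon^{-2-\beta(p-3)},\qquad Q=\lceil\varepsilon^{-(1-\beta)(p-3)}\rceil,\qquad h=\varepsilon L^4/Q .$$
Then
$$QT\asymp L^3\varepsilon^{1-p},\qquad N\varepsilon^2T\asymp\varepsilon^{-\beta(p-1)},\qquad \delta\le L^{5/2}\varepsilon^{2\beta/\alpha}.$$
So (4.1), (4.3) and (5.2) hold, and $Qh\to0$.

Stage $s$ consists of $n_s=\lceil1/(Qh)\rceil$ disjoint trains, and $\xi_s$ is the indicator of their union. Wherever the trains are placed,
$$\operatorname{Var}\gamma^{(s)}\le2^{s+1}\varepsilon n_s\le C2^sL^{-4},\qquad \|\gamma^{(s)}\|_p^p=2^{sp}\varepsilon^pn_sQT\le C2^{sp}L^{-1}.$$
Both quantities are at most $1$ for small $\varepsilon$. Thus $V\in\mathcal W(p,\alpha)$.

We place the trains one at a time, following the solution $Y=(y,\bar y)$ with $y(0)=1$. Let $y(\eta)\ne0$ be its value after all trains placed so far. This value does not change across an interval where $V=0$. Let $\mathsf a,\mathsf b$ be the entries of $M^{(Q)}$. A new train starting at $X\in T\mathbb N$ changes $y$ to
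$$y_{\rm new}=\mathsf ay+e^{i\eta X}\mathsf b\bar y .$$
On the current compact set, $|\mathsf b|\ge c_0Qh$ by Lemma 6(1). Write $\mathsf b\bar y/(\mathsf ay)=|\mathsf b/\mathsf a|\,\omega(\eta)$. The unimodular function $\omega$ is uniformly continuous on that set and does not depend on $X$. For large $X$ we make a third refinement.

**(c)** Divide each current interval into consecutive pieces of length $10/X$, discarding the remainder. In a piece with left end $\eta_0$, choose $\eta_1\in[\eta_0,\eta_0+2\pi/X]$ with $e^{i\eta_1X}\omega(\eta_0)=1$. Keep $[\eta_1,\eta_1+1/X]$.

This refinement has the required separation. Its ratio in (5.1) tends to $1$ as $X\to\infty$, so we can make it exceed $\beta-1/s$.

Since $\cos1>1/2$, for large $X$ we have $\operatorname{Re}(e^{i\eta X}\omega(\eta))\ge1/2$ on the kept intervals. There
$$|y_{\rm new}|\ge(|\mathsf a|+|\mathsf b|/2)\,|y|\ge(1+c_0Qh/2)\,|y| .$$
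On the final Cantor set, each stage therefore multiplies $|y|$ by at least $1+c_0/2$. So this set lies in $S$, and (5.1) gives $\dim_HS\ge\beta$. This completes the proof of Theorem A. ∎

### 5.3. Theorem B

Put $q=1/\sigma\ge4$. The equation $\beta=D_*$ reads $2\beta/\alpha=q-1-\beta(q-2)/2$. Take
$$T=L^{-7}\varepsilon^{-2-\beta(q-2)},\qquad Q=\lceil L^6\varepsilon^{-(1-\beta)(q-2)}\rceil,\qquad h=L/Q .$$
Then
$$QT\asymp L^{-1}\varepsilon^{-q},\qquad N\varepsilon^2T\asymp L^{-10}\varepsilon^{-\beta q},\qquad \delta\le L^{-3/2}\varepsilon^{2\beta/\alpha}.$$
Again (4.1), (4.3) and (5.2) hold.

Stage $s$ is a single train on $[T,(Q+1)T]$. For small $\varepsilon$ it lies beyond all earlier stages, and
$$\operatorname{Var}\gamma^{(s)}\le1,\qquad (1+x)^\sigma|\gamma^{(s)}(x)|\le C2^sL^{-\sigma}\le1 .$$
So $V\in\mathcal P(\sigma,\alpha)$.

Use only refinements (a) and (b). On the resulting Cantor set, Lemma 6(2) shows that the propagator across stage $s$ has norm at least $e^{c_0L}$. This tends to infinity with $s$. Since propagators have determinant $1$, the matrices $M_{[0,x]}$ cannot be bounded. So the Cantor set lies in $S$, and $\dim_HS\ge\beta$ by (5.1). This completes the proof of Theorem B. ∎

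## 6. Proof of Theorem C(2)

Let $\alpha>4\sigma$. Take
$$T=\varepsilon^{-4/\alpha},\qquad N=\lfloor\varepsilon^{-2}/10\rfloor,\qquad h=L^{-4},\qquad Q=\lceil L^8\rceil .$$
Conditions (4.1) and (4.3) hold.

Stage $s$ occupies the $Q$ cells in $[T,(Q+1)T]$. The values of $\xi_s$ on these cells are random and uniformly distributed on the unit circle. They are independent over all cells and stages. For small $\varepsilon$ and every realization,
$$\operatorname{Var}\gamma^{(s)}\le2^{s+1}\varepsilon Q\le1,\qquad (1+x)^\sigma|\gamma^{(s)}(x)|\le C2^sQ^\sigma\varepsilon^{1-4\sigma/\alpha}\le1 .$$

Choose an integer sequence $(t_s)$ that takes every integer value infinitely often. Multiply the contribution of stage $s$ by $e^{-it_sx}$. This shifts its frequencies and windows by $t_s$. Every realization of $V$ lies in $\mathcal P(\sigma,\alpha)$.

**Almost every $\eta$ lies in a window at infinitely many stages.** The windows of stage $s$ occupy at least $1/200$ of each interval $t_s+[\phi_j,\phi_j+1/N]$, and $N\to\infty$. So for each $s_0$, the set of points lying in no window of any stage $s\ge s_0$ has no Lebesgue density point. It is therefore null.

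**Growth of a solution.** Fix $\eta$ lying in windows at infinitely many stages. Number all cells consecutively, and let $x_m$ be the right end of cell $m$. Let $\mathsf a_m,\mathsf b_m$ be the entries of its propagator without the random factor $e^{i\vartheta_m}$. By Lemma 5 and $Qh^2\ge1$, we have $\sum_m|\mathsf b_m|^2=\infty$. Hence
$$\Sigma_m:=\sum_{i\le m}\log|\mathsf a_i|\to\infty .$$

Let $Y=(y,\bar y)$ be the solution with $y(0)=1$, and put $y_m=y(x_m)$. Then $y_m=\mathsf a_my_{m-1}+e^{i\vartheta_m}\mathsf b_m\bar y_{m-1}$, so
$$\log|y_m|-\log|y_{m-1}|=\log|\mathsf a_m|+\log|1+e^{i\vartheta_m}z_m| .$$
Here $z_m$ depends only on the earlier random factors, and $|z_m|=|\mathsf b_m/\mathsf a_m|<1$. Given those factors, the last term has mean $0$ and variance
$$\frac12\sum_{j\ge1}\frac{|z_m|^{2j}}{j^2}\le-\frac12\log(1-|z_m|^2)=\log|\mathsf a_m| .$$
So $\log|y_m|$ has mean $\Sigma_m$ and variance at most $\Sigma_m$. By Chebyshev's inequality, $|y_m|\to\infty$ in probability.

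Now give $\eta$ a probability distribution equivalent to Lebesgue measure. Then $1/|y_m|\to0$ in the product measure, and hence almost everywhere along a subsequence $(m_i)$. By Fubini's theorem we can fix a realization for which
$$|y(x_{m_i},\eta)|\to\infty\qquad\text{for Lebesgue-a.e. }\eta. \tag{6.1}$$

**Singularity of the spectral measure.** Impose the boundary condition $U_1(0)=U_2(0)$. Let $U(x,E)$ be the solution with $U(0,E)=(1,1)$. Let $\mu$ be the spectral measure, normalized so that $g\mapsto f=\int g(E)U(\cdot,E)\,d\mu(E)$ is the unitary eigenfunction expansion.

For compactly supported $g\in L^2(\mu)$, the Sobolev inequality and the boundedness of $\varphi$ give
$$|f(x)|\le C(\|f\|_2+\|\Lambda_\varphi f\|_2)\le C\|(1+E^2)^{1/2}g\|_{L^2(\mu)} .$$
By duality,
$$\sup_x\int\frac{|U(x,E)|^2}{1+E^2}\,d\mu(E)<\infty .$$
Fatou's lemma shows that $\liminf_i|U(x_{m_i},E)|<\infty$ for $\mu$-a.e. $E$. Since $|U|^2=2|y|^2$, (6.1) shows that $\mu$ is singular with respect to Lebesgue measure.

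Changing the boundary condition changes the resolvent by a rank-one operator. So the a.c. spectrum is empty for every boundary condition.

Finally, if $\alpha>4/p$, choose $\sigma\in(1/p,\alpha/4)$ and use $\mathcal P(\sigma,\alpha)\subset\mathcal W(p,\alpha)$. ∎
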